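\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\tr}{\mathop{\rm tr}}
\begin{document}
\begin{center}
{\large\bf Bounds on top couplings for exotic quarks\\ in arbitrary representations}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The inequalities which bound the flavor changing $Z$ couplings of the top quark by the diagonal ones lose their force when quarks of nonstandard charge are present. We derive an inequality valid for any number of exotic quarks, in any representation and to all orders in the mixing. It bounds the $Ztu$ and $Ztc$ couplings in terms of the heavy mass $M$ and the Yukawa invariant $\tr(Y^\dagger Y)^2$, and it is saturated at large $M$ by two vector-like doublets. We then bound this invariant at one loop, for arbitrary Yukawa couplings, using the lifetime of the vacuum. For vector-like quarks with a common threshold near 2 TeV and $M\geq1.5$ TeV, and with no new boson or Landau pole below $10^{16}$ GeV, we obtain ${\rm Br}(t\to uZ)+{\rm Br}(t\to cZ)<3.1\times10^{-5}$ for every choice of multiplets.
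\end{abstract}

The neutral couplings of the top quark still leave room for physics beyond the Standard Model (SM). ATLAS finds ${\rm Br}(t\to uZ)<6.2\times10^{-5}$ and ${\rm Br}(t\to cZ)<1.2\times10^{-4}$ at 95\% CL, for tensor couplings of the best constrained chirality \cite{atlas}. A recent CMS analysis reports limits similar to or stronger than previous ones \cite{cms}. Such rates can arise at tree level through mixing with exotic quarks. For singlets and doublets of standard charges, del Aguila, Aguilar-Saavedra and Miquel \cite{aam} showed that the $Z$ coupling matrices $X$ defined below obey
\begin{equation}
|X_{qq'}|^2\leq(1-X_{qq})(1-X_{q'q'})\,,\qquad |X_{qq'}|^2\leq X_{qq}X_{q'q'}\,,
\label{old}
\end{equation}
and deduced, for instance, $|X^R_{ct}|\leq0.16$. They also observed that doublets of charges $(\frac53,\frac23)$ invalidate the second inequality, so that each such model needs its own fit. With triplets the first one fails too. The couplings induced by the seven multiplets which mix directly with ordinary quarks are known at order $v^2/M^2$ \cite{aps}, and have been fitted one multiplet at a time \cite{fits,ckkm}. For a mass of 2 TeV, Ref.~\cite{ckkm} finds that ${\rm Br}(t\to cZ)$ can be of order $10^{-6}$, $10^{-5}$ and $10^{-4}$ with a singlet, a standard doublet and a $(\frac53,\frac23)$ doublet, respectively. These fits do not cover the general case, because the effects of different multiplets can cancel. In this Letter we obtain bounds which survive all such cancellations.

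We first replace Eq.~(\ref{old}) by an inequality involving the quartic Yukawa invariant, to which every multiplet contributes with the same sign. This invariant also drives the Higgs self-coupling negative, and our second result is an explicit upper limit on it. The idea of using vacuum decay to restrict purely fermionic extensions is due to earlier authors. It has been applied to Higgs couplings \cite{higgs} and to given sets of vector-like quarks \cite{gv,aorr}, by integrating the evolution equations model by model. We use differential inequalities instead, so that neither the multiplets nor their flavor structure have to be specified. To our knowledge, no indirect bound on $Ztq$ of this generality has been given before.

Consider the SM with one Higgs doublet and any number of extra color triplet fermions, of arbitrary isospin $I$ and hypercharge $\eta$. The quark mass matrix is
\begin{equation}
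{\cal M}={\cal M}_0+\bar v\,Y\,,\qquad \bar v=v/\sqrt2=174.1~{\rm GeV}\,,
\end{equation}
where ${\cal M}_0$ is gauge invariant. The matrix $Y$ contains all Yukawa couplings to the neutral Higgs field, including those between two exotic quarks. We define
\begin{equation}
H_p=\tr\,(Y^\dagger Y)^p\,,
\end{equation}
summing over all electric charges but not over color. In the SM, $H_2\simeq y_t^4$. The neutral current Lagrangian of the charge $\frac23$ mass eigenstates is
\begin{equation}
{\cal L}_Z=-\frac{g}{2c_W}\left(\bar u_LX^L\gamma^\mu u_L+\bar u_RX^R\gamma^\mu u_R-2s_W^2J^\mu_{\rm EM}\right)Z_\mu\,,
\end{equation}
where $X^{L,R}$ are the matrices of $2T_3$. The quantities to be bounded are
\begin{equation}
\xi^2=\sum_{q=u,c}\left(|X^L_{qt}|^2+|X^R_{qt}|^2\right),\qquad
\Delta^2=(1-X^L_{tt})^2+(X^R_{tt})^2\,.
\end{equation}
We neglect $m_u$ and $m_c$, write $m_t=y_t\bar v$, and let all other charge $\frac23$ quarks have masses $\geq M>m_t$. We assume that $u,c,t$ are mostly standard: any superposition of them, of either chirality, has the SM value of $T_3$ with probability at least $\frac12$. Then
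\begin{equation}
\xi^2\leq K\,\frac{\bar v^4}{M^4}\,\Phi(H_2)\,,\qquad
\Delta\leq K\,\frac{\bar v^2}{M^2}\left(\sqrt{H_2}-y_t^2\right),
\label{main}
\end{equation}
where
\begin{equation}
\Phi(H)=a_0^{3/2}\,(y_t^2+a_0)^{1/2}\,,\qquad
a_0=\tfrac14\left(\sqrt{y_t^4+8H}-3y_t^2\right),
\label{phi}
\end{equation}
and
\begin{equation}
K=\frac{M^2}{\kappa\,[\kappa(M-m_t)^2-2\sqrt2\,m_t^2]}\,,\quad
\kappa=\frac{1+\sqrt{1-4\epsilon}}{2}\,,\quad
\epsilon=\frac{\bar v^2\sqrt{H_2}}{(M-m_t)^2}\,.
\end{equation}
We require $\epsilon<\frac14$ and a positive denominator in $K$. The factor $K$ tends to 1 at large $M$. No expansion in the mixing is made in Eq.~(\ref{main}), and ${\cal M}_0$ is arbitrary, so mirror quarks are included.

To prove it, we restrict all matrices to charge $\frac23$ and write $\|A\|_p^p=\tr(A^\dagger A)^{p/2}$, with $\|\cdot\|$ the operator or vector norm. Since the Higgs field is a doublet, $Y=Y_++Y_-$ with $X^LY_\pm-Y_\pm X^R=\pm Y_\pm$, whereas $X^L{\cal M}_0={\cal M}_0X^R$. Hence
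\begin{equation}
X^L{\cal M}-{\cal M}X^R=\bar v\,\tilde Y\,,\qquad
\tilde Y=Y_+-Y_-=-i\,e^{i\pi X^L/2}\,Y\,e^{-i\pi X^R/2}\,.
\label{ward}
\end{equation}
The last form shows that $\|\tilde Y\|^4\leq\|\tilde Y\|_4^4\leq H_2$. We work in the mass basis, where ${\cal M}$ is real and diagonal. There Eq.~(\ref{ward}) gives $\tilde Y_{tt}=y_t(X^L_{tt}-X^R_{tt})$, and the $2\times2$ block of $\tilde Y$ belonging to $u,c$ vanishes.

We need a lower bound on the quartic norm of a block matrix,
\begin{equation}
\left\|\begin{pmatrix}A&L\\R&F\end{pmatrix}\right\|_4^4\geq
\|A\|_4^4+\|L\|_4^4+\|R\|_4^4+\|F\|_4^4+2\sqrt{\alpha^4+\beta^4}\,,
\label{block}
\end{equation}
where $\alpha=\|A^\dagger L\|_2$ and $\beta=\|RA^\dagger\|_2$. On expanding the left-hand side, it exceeds the first four terms on the right by
\[
2\alpha^2+2\beta^2+2\|R^\dagger F\|_2^2+2\|FL^\dagger\|_2^2+4\,{\rm Re}\tr(L^\dagger AR^\dagger F)\,.
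\]
The modulus $r$ of the last trace obeys both $r\leq\alpha\|R^\dagger F\|_2$ and $r\leq\beta\|FL^\dagger\|_2$. If $\alpha\beta=0$, then $r=0$ and Eq.~(\ref{block}) follows. Otherwise the excess is at least
\[
2\alpha^2+2\beta^2+2r^2(\alpha^{-2}+\beta^{-2})-4r\geq
2\,\frac{\alpha^4+\beta^4+\alpha^2\beta^2}{\alpha^2+\beta^2}\geq2\sqrt{\alpha^4+\beta^4}\,,
\]
where we have minimized over $r$, and the last step is checked by squaring.

Let $a_R$ ($a_L$) be the squared norm of the top column (row) of $\tilde Y$ without its diagonal entry. Let $b_R$ ($b_L$) be the squared operator norm of the block with $u,c$ columns (rows) and heavy rows (columns). Set $a=(a_L^2+a_R^2)^{1/2}$ and $b=(b_L^2+b_R^2)^{1/2}$. We apply Eq.~(\ref{block}) with $A=\tilde Y_{tt}$, and then once more to the remaining block, with $A$ the vanishing $u,c$ block. This yields
\begin{equation}
H_2\geq\left(|\tilde Y_{tt}|^2+a\right)^2+b^2\,.
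\label{budget}
\end{equation}

Next we relate $a$ and $b$ to the mixing, by the usual gap argument for perturbed eigenvectors \cite{dk}. Let $P$ project on $u,c,t$, and let $Q=1-P$. For a unit vector $\phi=P\phi$, Eq.~(\ref{ward}) and its adjoint give
\begin{equation}
{\cal M}QX^R\phi=QX^L{\cal M}\phi-\bar v\,Q\tilde Y\phi\,,\qquad
{\cal M}QX^L\phi=QX^R{\cal M}\phi+\bar v\,Q\tilde Y^\dagger\phi\,.
\label{gap}
\end{equation}
With $\sigma_\chi(\phi)=\|QX^\chi\phi\|$, $\chi=L,R$, the left-hand sides have norms at least $M\sigma_R(\phi)$ and $M\sigma_L(\phi)$. Maximizing over $\phi$ and $\chi$ gives $\sigma_\chi(\phi)^2\leq\epsilon$. For $\phi=t$ we have $M\sigma_R\leq m_t\sigma_L+\bar v\sqrt{a_R}$, and the same with $L\leftrightarrow R$. The triangle inequality for the 4-norm of the pair $(\sigma_L,\sigma_R)$ then gives the first of the bounds
\begin{equation}
\left[\sigma_L(t)^4+\sigma_R(t)^4\right]^{1/2}\leq\frac{\bar v^2a}{(M-m_t)^2}\,,\qquad
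\sigma_\chi(q)^2\leq\frac{\bar v^2b_\chi}{M^2}\,.
\label{sig}
\end{equation}
The second holds for any unit combination $q$ of $u$ and $c$, because ${\cal M}q=0$.

The representations enter only through the fact that $D=X^L-1$ and $D=X^R$ have integer eigenvalues $d$. Since $|d|\leq d^2$, the Schwarz inequality in the eigenbasis of $D$ gives $|\phi'^\dagger D\phi|\leq\|D\phi'\|\,\|D\phi\|$. Let $\Pi$ project on $d\neq0$, and set $\theta=\|\Pi P\|$, so that $\theta^2\leq\frac12$ by assumption. From $D\phi=\Pi D\phi$ we get $\|PD\phi\|\leq\theta\|D\phi\|$, and therefore
\[
(1-\theta^2)\,\|D\phi\|^2\leq\sigma_\chi(\phi)^2\leq\epsilon\,.
\]
As $\|\Pi\phi\|\leq\|D\phi\|$, this implies $\theta^2(1-\theta^2)\leq\epsilon$, that is, $1-\theta^2\geq\kappa$. Thus for any two light unit vectors
\begin{equation}
|\phi'^\dagger D\phi|\leq\sigma_\chi(\phi')\,\sigma_\chi(\phi)/\kappa\,.
\label{schwarz}
\end{equation}
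For each chirality, choose $q$ along the $u,c$ components of $Dt$. Eqs.~(\ref{sig},\ref{schwarz}) and the Schwarz inequality in the index $\chi$ give
\begin{equation}
\xi^2\leq\frac{\bar v^4\,ab}{\kappa^2M^2(M-m_t)^2}\,,\qquad
\Delta\leq\frac{\bar v^2a}{\kappa(M-m_t)^2}\,.
\label{ab}
\end{equation}
Finally, $|\tilde Y_{tt}|^2\geq y_t^2(1-2\sqrt2\,\Delta)$. Eq.~(\ref{budget}) therefore becomes
\[
H_2\geq(y_t^2+\tilde a)^2+b^2\,,\qquad
\tilde a=a\left[1-\frac{2\sqrt2\,m_t^2}{\kappa(M-m_t)^2}\right],
\]
and Eq.~(\ref{ab}) reads $\xi^2\leq K\bar v^4\tilde ab/M^4$ and $\Delta\leq\kappa K\bar v^2\tilde a/M^2$. Under this constraint $\tilde a\leq\sqrt{H_2}-y_t^2$. The product $\tilde ab$ is largest on the boundary, at $b^2=\tilde a(y_t^2+\tilde a)$, where $\tilde a=a_0$ and $\tilde ab=\Phi(H_2)$. This proves Eq.~(\ref{main}).

To use this inequality we need an upper limit on $H_2$. From now on the exotic quarks are vector-like and are matched to the SM at tree level at a scale $\mu_0$. Above it we use one-loop running, neglecting lepton Yukawa couplings. A prime on a running quantity denotes $d/d\tau$, with $\tau=\ln(\mu/\mu_0)/16\pi^2$ (except in $g'$, the hypercharge coupling). Write the Yukawa terms as $-\sum_{k=0}^3\varphi_k\bar\psi_LY_k\psi_R/\sqrt2+{\rm h.c.}$, where $\varphi_k$ are the real Higgs components and $Y_0=Y$ again includes all charges. For a quartic potential $\lambda|\varphi|^4$, the general equations \cite{mv} become
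\begin{align}
Y'&=\sum_k\left[\tfrac14\left(Y_kY_k^\dagger Y+YY_k^\dagger Y_k\right)+Y_kY^\dagger Y_k\right]
+3H_1Y-3(C_LY+YC_R)\,,\label{rgy}\\
\lambda'&=\lambda\,(12H_1+24\lambda-3G)-6H_2+J\,.\label{rgl}
\end{align}
Here $C=\frac43g_3^2+I(I+1)g^2+\eta^2g'^2$, $G=3g^2+g'^2$ and $J=\frac38[2g^4+(g^2+g'^2)^2]$. Among the multiplets with Yukawa couplings, let $C_{\rm int}$ and $C_{\rm half}$ be the largest values of $C$ for integer and half-integer isospin, and set $\gamma=3(C_{\rm int}+C_{\rm half})$. We claim that
\begin{equation}
H_p'\geq2p\,(3H_1-\gamma)\,H_p\,,\qquad p=1,2\,.
\label{mono}
\end{equation}
Related sign arguments, aimed at $p=1$, are known from the study of asymptotic freedom \cite{cg}.

Take $Y$ diagonal at the scale considered, with entries $s_i\geq0$. The $k$th term of the sum in Eq.~(\ref{rgy}) contributes to $H_p'/2p$ the amount
\[
\tfrac14\sum_{ij}(s_i^{2p}+s_j^{2p})\,|(Y_k)_{ij}|^2
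+\tfrac12\sum_{ij}(s_i^{2p-1}s_j+s_is_j^{2p-1})\,{\rm Re}\,[(Y_k)_{ij}(Y_k)_{ji}]\,.
\]
For $k=0$ this equals $\frac32H_{p+1}$. For $k\neq0$ we use $s_i^{2p-1}s_j+s_is_j^{2p-1}\leq s_i^{2p}+s_j^{2p}$, together with $2|(Y_k)_{ij}(Y_k)_{ji}|\leq|(Y_k)_{ij}|^2+|(Y_k)_{ji}|^2$. The contribution is then at least
\[
-\tfrac14\tr\left[(YY^\dagger)^pY_kY_k^\dagger+(Y^\dagger Y)^pY_k^\dagger Y_k\right]\geq-\tfrac12H_{p+1}\,.
\]
The last step is H\"older's inequality, since an SU(2) rotation carries $Y_k$ into $Y$ and both have the same singular values. The four contributions thus add up to a nonnegative number. Moreover, $Y$ consists of two blocks, each joining integer to half-integer isospin, so the gauge term contributes at least $-\gamma H_p$. This proves Eq.~(\ref{mono}).

Now suppose that the model holds up to a scale $\Lambda$, in the following sense: no coupling has a Landau pole below $\Lambda$, and $\lambda\geq-\lambda_m$ there, with $\lambda_m\geq0$ fixed by the vacuum lifetime. Define
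\[
\ell=\frac{\ln(\Lambda/\mu_0)}{16\pi^2}\,,\qquad z=1-\frac{\tau}{\ell}\,,\qquad
n=4\gamma_0\ell\,,\qquad c=24\lambda_m+3G_0\,,
\]
where $\gamma_0,G_0,J_0,\lambda_0$ are positive upper bounds on $\gamma,G,J,\lambda$ at $\mu_0$. We also assume $G>8\lambda_0$ throughout, which is verified below. For a trial value $H_*$, put
\begin{align}
f(z)&=\frac{6\ell H_*}{n+1}\,(1-z^{n+1})-\ell J_0\left(\frac1z-1\right)-\lambda_0\,,\\
w(z)&=1-\frac{12\ell\sqrt{H_*}}{n+2}\,(1-z^{1+n/2})\,.
\end{align}
Then $H_2(\mu_0)<H_*$ whenever some $z_*\in(0,1)$ satisfies
\begin{equation}
6H_*z_*^{n+2}\geq J_0\,,\qquad f(z_*)\geq\frac{\lambda_0}{n+1}\,,\qquad
z_*^{c\ell}f(z_*)>\lambda_m\,w(z_*)^2\,.
\label{cond}
\end{equation}

Assume on the contrary that $H_2(\mu_0)\geq H_*$, so that $H_1(\mu_0)\geq\sqrt{H_*}$. Each inverse squared gauge coupling is linear in $\tau$ and positive for $\tau<\ell$. Hence, whatever the field content, $\gamma\leq\gamma_0/z$, $G\leq G_0/z$ and $J\leq J_0/z^2$. Let $N=\exp(12\int_0^\tau H_1)$. By Eq.~(\ref{mono}), both $H_2/(Nz^n)$ and $H_1/(Nz^n)^{1/2}$ are nondecreasing in $\tau$. We use the second fact to integrate $(N^{-1/2})'=-6H_1N^{-1/2}$. Integration from $0$ to $\tau$ gives $N^{-1/2}\leq w(z)$. Integration from $\tau$ to $\ell$, where $N^{-1/2}$ is still nonnegative, gives
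\begin{equation}
H_1\leq\frac{n+2}{12\,\ell z}\,,\qquad\text{and hence}\qquad N\leq z^{-n-2}\,.
\label{h1}
\end{equation}
With $E=\exp\int_0^\tau(24\lambda-3G)$, Eq.~(\ref{rgl}) reads $(\lambda/NE)'=-(6H_2-J)/NE$. As long as $\lambda<G/8$ we have $E\leq1$. For $z\geq z_*$ the first condition in Eq.~(\ref{cond}) gives $(6H_2-J)/N\geq6H_*z^n-J_0/z^2\geq0$. Integrating,
\begin{equation}
\lambda\leq-NE\,f(z)\,.
\label{lam}
\end{equation}

We must check that $\lambda$ does stay below $G/8$. The ratio $(1-z^{n+2})/(1-z^{n+1})$ is at most $(n+2)/(n+1)$, and $(1/z-1)/(1-z^{n+1})$ is a decreasing function of $z$. The second condition in Eq.~(\ref{cond}) therefore implies, for $z_*\leq z<1$,
\[
\lambda_0\,\frac{1-z^{n+2}}{1-z^{n+1}}+\ell J_0\,\frac{1/z-1}{1-z^{n+1}}\leq\frac{6\ell H_*}{n+1}\,,
\]
which is the same as $-f(z)\leq\lambda_0z^{n+2}$. Eqs.~(\ref{h1},\ref{lam}) then give $\lambda\leq\lambda_0<G/8$. By continuity, Eq.~(\ref{lam}) holds all the way to $z_*$. Lastly, $24\lambda-3G\geq-c/z$ gives $E\geq z^{c\ell}$. At $z_*$ we obtain $\lambda\leq-z_*^{c\ell}f(z_*)/w(z_*)^2<-\lambda_m$, a contradiction.

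For the numerical bounds we take $\mu_0=2$ TeV and use rounded SM values at that scale \cite{buttazzo} as inputs:
\[
y_t=0.82\,,\quad\lambda_0=0.09\,,\quad g_3^2\leq1.05\,,\quad
0.40\leq g^2\leq0.41\,,\quad0.13\leq g'^2\leq0.135\,.
\]
The probability of vacuum decay during the age $t_U$ of the Universe is of order $(\mu t_U)^4\exp(-8\pi^2/3|\lambda(\mu)|)$ for $\lambda<0$ \cite{irs}. It exceeds unity at any $\mu\geq2$ TeV if $\lambda<-0.064$, and we set $\lambda_m=0.065$. We can then use $J_0=0.24$ and $c=5.7$. Extra fermions only raise $g$ above its SM value, so $g^2>0.27$ up to $10^{16}$ GeV, and $G>8\lambda_0$ as assumed.

The multiplets which mix directly with ordinary quarks are $1_{2/3}$, $1_{-1/3}$, $2_{1/6}$, $2_{7/6}$, $2_{-5/6}$, $3_{2/3}$ and $3_{-1/3}$, labeled by dimension and hypercharge. For any number of these singlets and doublets,
\[
\gamma\leq8g_3^2+\tfrac94g^2+\tfrac{65}{12}g'^2<10.1\quad\text{at }\mu_0\,.
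\]
With triplets, $\frac94$ becomes $\frac{33}4$ and we may take $\gamma_0=12.6$. Arbitrary fermions without Yukawa couplings can be present in both cases. Normalizing to the SM top width, with $r_V=M_V^2/(172.5~{\rm GeV})^2$,
\begin{equation}
{\rm Br}\equiv\sum_{q=u,c}{\rm Br}(t\to qZ)=\frac{\xi^2}{2|V_{tb}|^2}\,
\frac{(1-r_Z)^2(1+2r_Z)}{(1-r_W)^2(1+2r_W)}\leq0.47\,\xi^2\,.
\end{equation}
We choose $M=1.5$ TeV, close to the pair production limit for decays to the third generation \cite{cmsT}. Then $K$ lies between 1.31 and 1.34 for the values of $H_*$ in Table~\ref{tab}. Every entry is obtained by substitution in the closed formulas above. In all rows $6H_*z_*^{n+2}>0.26$, and the other two conditions in Eq.~(\ref{cond}) can be read from the table.

\begin{table}[htb]
\begin{center}
\begin{tabular}{cccccc|ccc}
$\Lambda$ (GeV)&$n$&$z_*$&$H_*$&$f$&$z_*^{c\ell}f/w^2$&$\xi$&$\Delta$&Br\\ \hline
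\multicolumn{9}{c}{Singlets and doublets, $\gamma_0=10.1$}\\ \hline
$10^5$&1.00&0.50&2.80&0.0601&0.0684&0.0128&0.019&$7.7\times10^{-5}$\\
$10^6$&1.59&0.50&2.10&0.0602&0.0690&0.0102&0.014&$4.9\times10^{-5}$\\
$10^9$&3.36&0.55&1.55&0.0579&0.0657&0.0078&0.011&$2.9\times10^{-5}$\\
$10^{16}$&7.48&0.70&1.35&0.0592&0.0672&0.0068&0.009&$2.2\times10^{-5}$\\ \hline
\multicolumn{9}{c}{Singlets, doublets and triplets, $\gamma_0=12.6$}\\ \hline
$10^5$&1.25&0.50&3.00&0.0606&0.0690&0.0135&0.020&$8.5\times10^{-5}$\\
$10^6$&1.98&0.50&2.30&0.0596&0.0681&0.0110&0.016&$5.7\times10^{-5}$\\
$10^9$&4.19&0.55&1.80&0.0589&0.0663&0.0090&0.012&$3.8\times10^{-5}$\\
$10^{16}$&9.33&0.75&1.60&0.0584&0.0673&0.0081&0.011&$3.1\times10^{-5}$
\end{tabular}
\end{center}
\caption{Solutions of Eq.~(\ref{cond}), and the resulting upper limits on the top couplings and on the summed branching ratio for $M\geq1.5$ TeV. The limits are rounded upwards.\label{tab}}
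\end{table}

Several features of these limits deserve mention. (i) They apply to the sum over both flavors and both chiralities. All of them lie below the ATLAS limit on $t\to cZ$, and for $\Lambda\geq10^6$ GeV they also lie below that on $t\to uZ$. The diagonal couplings $X^{L,R}_{tt}$ stay within 0.01--0.02 of their SM values. (ii) For $M=2$ TeV the branching ratios fall by a factor 3.4. With singlets and doublets the limit is then $2.3\times10^{-5}$ for $\Lambda=100$ TeV and $6.5\times10^{-6}$ for $\Lambda=10^{16}$ GeV. The rate of order $10^{-4}$ allowed by the fit to a $2_{7/6}$ doublet \cite{ckkm} therefore requires further new physics below 100 TeV. For some single multiplets, such as the singlet, dedicated fits remain stronger than our general bound. (iii) If one demands $\lambda\geq0$, as in Ref.~\cite{aorr}, then $\lambda_m=0$. For $\Lambda=10^{16}$ GeV and $z_*=0.75$, Eq.~(\ref{cond}) holds with $H_*=0.97$ and $1.12$ in the two cases, giving ${\rm Br}<1.1\times10^{-5}$ and $1.5\times10^{-5}$. (iv) Eq.~(\ref{main}) is exact at tree level and needs no assumption about higher scales. The table has leading logarithmic accuracy, since one-loop matching and two-loop running are omitted. As a measure of its sensitivity, raising $\lambda_0$ by 0.02 raises $H_*$ by about 13\%. We do not claim that $H_*$ is optimal.

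The function $\Phi$, on the other hand, cannot be lowered. Take a doublet $(T,B)$ of type $2_{1/6}$ and a doublet of type $2_{7/6}$ with charge $\frac23$ component $T'$, both of mass $M$. Such pairs are known to protect the diagonal $Z$ couplings \cite{cust}. Let $S=(T+T')/\sqrt2$ and $A=(T-T')/\sqrt2$, and choose the gauge invariant Yukawa couplings whose neutral part is
\begin{equation}
-\bar v\left(y\,\bar t_Lt_R+\sqrt a\,\bar S_Lt_R+\sqrt b\,\bar A_Lc_R\right)+{\rm h.c.}
\end{equation}
Then $H_2=(y^2+a)^2+b^2$. The mass matrix mixes $t_R$ only with $S_R$, and $c_R$ only with $A_R$, with angles $\theta_t\simeq\bar v\sqrt a/M$ and $\theta_c\simeq\bar v\sqrt b/M$. The operator $2T_3$ exchanges $S$ and $A$, so
\begin{equation}
X^R_{cc}=X^R_{tt}=0\,,\qquad
|X^R_{ct}|=\sin\theta_c\sin\theta_t=\frac{\bar v^2\sqrt{ab}}{M^2}\left[1+O(v^2/M^2)\right].
\end{equation}
Since $y_t\to y$ at large $M$, the choice $a=a_0$, $b^2=a_0(y_t^2+a_0)$ saturates the bound on $\xi$ in that limit, for every $H_2>y_t^4$. In this model $X^L_{cc}=1$ and $X^L_{tt}=1-O(v^4/M^4)$. All diagonal couplings are thus standard at order $v^2/M^2$, while $X^R_{ct}$ is nonzero at that order. It follows that no inequality like Eq.~(\ref{old}), forcing $X^R_{ct}$ to vanish with the diagonal deviations, can hold for general exotic quarks.

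We now go beyond the seven multiplets listed above. Eqs.~(\ref{main},\ref{cond}) apply unchanged, with the appropriate $\gamma_0$. For $\Lambda=10^{16}$ GeV no change is needed even in $\gamma_0$. The absence of Landau poles in $g$ and $g'$ requires, summing over exotic multiplets,
\[
\tfrac43\sum I(I+1)(2I+1)\leq\frac{19}6+\frac1{2g^2\ell}<10\,,\qquad
4\sum(2I+1)\eta^2\leq\frac1{2g'^2\ell}-\frac{41}6<14\,.
\]
The first condition excludes $I>1$. By the second, the two squared hypercharges entering $\gamma$ add up to less than $\frac{65}{36}$ if $C_{\rm int}$ belongs to a triplet, and to less than 3.6 if it belongs to a singlet. In both cases $\gamma<12.6$ at $\mu_0$. The last row of Table~\ref{tab} therefore covers every set of vector-like quarks.

The table refers to quarks matched at a single scale. Further thresholds between $\mu_0$ and $\Lambda$ do not affect the limit on $H_2(\mu_0)$, provided $\gamma_0$ covers the new multiplets. They make the inverse squared gauge couplings concave in $\tau$ and make $H_p$ jump upwards, and both effects preserve our inequalities. However, the tree-level contribution of these heavier quarks to the couplings must be added. At leading order, a group of mass $M'$ adds at most $\bar v^2H_1/(\sqrt2M'^2)$ to $\xi$, because $\Phi\leq H_2/2\leq H_1^2/2$. By Eq.~(\ref{h1}) this is below $6\times10^{-4}$ for $M'=15$ TeV and $\Lambda=10^{16}$ GeV.

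In conclusion, nonstandard exotic quarks can hide their mixing from the diagonal $Z$ couplings, but they cannot hide it from the Higgs potential. This restores a general constraint on top couplings in the cases that Ref.~\cite{aam} left to individual fits. The projected sensitivity of the high-luminosity LHC to ${\rm Br}(t\to cZ)$ is $(3$--$7)\times10^{-5}$ \cite{ckkm}. A signal above the entries of Table~\ref{tab} could not be explained by vector-like quarks at a threshold near 2 TeV alone. It would point to quarks lighter than 1.5 TeV, or to new bosons or strong dynamics below the corresponding scale $\Lambda$.

\begin{thebibliography}{99}
\bibitem{atlas} ATLAS Collaboration, Phys. Rev. D {\bf 108} (2023) 032019, arXiv:2301.11605.
\bibitem{cms} CMS Collaboration, arXiv:2608.19547.
\bibitem{aam} F. del Aguila, J. A. Aguilar-Saavedra and R. Miquel, Phys. Rev. Lett. {\bf 82} (1999) 1628, hep-ph/9808400.
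\bibitem{aps} F. del Aguila, M. P\'erez-Victoria and J. Santiago, hep-ph/0007316.
\bibitem{fits} J. A. Aguilar-Saavedra, hep-ph/0210112; J. A. Aguilar-Saavedra, R. Benbrik, S. Heinemeyer and M. P\'erez-Victoria, arXiv:1306.0572.
\bibitem{ckkm} A. Crivellin, M. Kirk, T. Kitahara and F. Mescia, arXiv:2204.05962.
\bibitem{higgs} N. Arkani-Hamed, K. Blum, R. T. D'Agnolo and J. Fan, arXiv:1207.4482; K. Blum, R. T. D'Agnolo and J. Fan, arXiv:1502.01045; R. T. D'Agnolo, F. Nortier, G. Rigo and P. Sesma, arXiv:2305.19325.
\bibitem{gv} S. Gopalakrishna and A. Velusamy, arXiv:1812.11303.
\bibitem{aorr} A. Adhikary, M. Olechowski, J. Rosiek and M. Ryczkowski, arXiv:2406.16050.
\bibitem{dk} C. Davis and W. M. Kahan, SIAM J. Numer. Anal. {\bf 7} (1970) 1.
\bibitem{mv} M. E. Machacek and M. T. Vaughn, Nucl. Phys. B {\bf 236} (1984) 221; {\bf 249} (1985) 70; I. Schienbein, F. Staub, T. Steudtner and K. Svirina, arXiv:1809.06797.
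\bibitem{cg} S. Coleman and D. J. Gross, Phys. Rev. Lett. {\bf 31} (1973) 851; A. D. Bond and D. F. Litim, arXiv:1801.08527.
\bibitem{buttazzo} D. Buttazzo et al., arXiv:1307.3536.
\bibitem{irs} G. Isidori, G. Ridolfi and A. Strumia, hep-ph/0104016.
\bibitem{cmsT} CMS Collaboration, JHEP {\bf 07} (2023) 020, arXiv:2209.07327.
\bibitem{cust} K. Agashe, R. Contino, L. Da Rold and A. Pomarol, hep-ph/0605341; A. Atre, M. Carena, T. Han and J. Santiago, arXiv:0806.3966.
\end{thebibliography}
\end{document}
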